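\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amsthm,mathtools}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\dam}{\mathrm{dam}}
\hideLIPIcs
\nolinenumbers

\title{Capacitated Online Recoloring without Resource Augmentation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Online algorithms}
\keywords{online algorithms, competitive ratio, recoloring, online bisection, subset sums}

\begin{document}
\maketitle

\begin{abstract}
In \emph{capacitated online $2$-recoloring}, the edges of a bipartite graph on $n$ weighted vertices arrive one at a time. An algorithm must keep a proper $2$-coloring in which neither color exceeds its capacity, and it pays for the weight it recolors. Rajaraman and Wasim (ESA 2024) gave an $O(\log n)$-competitive algorithm that exceeds the capacities by a factor $1+\eps$, for a constant $\eps>0$. With no such augmentation, every deterministic algorithm has ratio $\Omega(n)$.

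We show that randomization makes augmentation unnecessary. Our main result is a randomized algorithm that respects arbitrary capacities \emph{exactly} and is $O(\log^{10}n)$-competitive for polynomially bounded integer weights. For arbitrary weights we obtain $O(\log^{10}(n/\eps))$, an exponential improvement in the dependence on $1/\eps$. We also prove a randomized lower bound of $\Omega(\log n\log\log n)$, so the ratio $O(\log n)$ cannot be retained without augmentation.

Our result yields randomized $O(n\log^{10}n)$-competitive algorithms without augmentation for fully dynamic $2$-recoloring and for \emph{online bisection}, where the best previous ratio was $\tilde O(n^{7/4})$. These algorithms are not computationally efficient. In deterministic polynomial time we obtain the ratio $O(\eps^{-1}\log(1+\eps n))$ for online $2$-recoloring with arbitrary weights and capacities.
\end{abstract}

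\section{Introduction}
A cloud scheduler is often told that two virtual machines (VMs) must run on different clusters. Such anti-affinity constraints appear while the system is running, and meeting them requires costly migrations. Azar, Machluf, Patt-Shamir and Touitou~\cite{AMPT} modeled this task as online recoloring, with VMs as vertices, constraints as edges and clusters as colors. Rajaraman and Wasim~\cite{RW24} gave competitive algorithms for clusters of bounded capacity. For two clusters, their algorithms need a constant fraction of spare capacity.

Spare capacity lets an algorithm ignore a small imbalance until many migrations have accumulated. When the clusters are full, each migration must be offset at once by others of exactly the right total size. The algorithm then has to maintain a solution to a subset sum instance whose items keep merging. We show that this costs only a polylogarithmic factor.

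\subparagraph{Capacitated Online Recoloring.}
We are given a set $V$ of $n\ge2$ vertices, positive weights $w$ of total $W$, capacities $B_1,B_2$, and an initial coloring $c_0\colon V\to\{1,2\}$ in which color $i$ has weight at most $B_i$. A sequence $\sigma$ of edges is revealed online. After each request the algorithm must hold a coloring that respects the capacities and is proper on all edges seen so far. Such a coloring is promised to exist. Recoloring $v$ costs $w(v)$.

Let $d(x,x')$ be the total weight of the vertices on which colorings $x$ and $x'$ differ. The offline optimum $\OPT_\sigma$ is the least $d(c_0,x)$ over colorings $x$ that are valid after the last request. An algorithm is $\alpha$-competitive if its expected cost is at most $\alpha\OPT_\sigma$ for every fixed $\sigma$. Thus the adversary is oblivious and there is no additive term.

\subparagraph{Resource Augmentation.}
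For $\eps\in(0,1]$, a $(1+\eps)$-augmented algorithm may exceed each capacity by $\eps W/2$, while the offline algorithm may not. For $B_1=B_2=W/2$ this is the model of~\cite{RW24}.

\subparagraph{Fully Dynamic Recoloring and Online Bisection.}
In both of these problems we take unit weights and $B_1=B_2=n/2$, with $n\geq4$ even. The requests are arbitrary pairs, and the competitive guarantee may include an additive term independent of $\sigma$. In \emph{fully dynamic recoloring}, only the current pair has to receive different colors. In \emph{online bisection}, the algorithm pays $1$ if the current pair has different colors, and may then recolor.

\subsection{Related Work}
\subparagraph{Online Recoloring.}
Without capacities, the optimal ratio for two colors is $\Theta(\log n)$, with or without randomization~\cite{AMPT}. For tight capacities, Azar et al.~\cite{AMPT} proved lower bounds of $\Omega(n)$ for deterministic and $\Omega(\log n)$ for randomized algorithms. The main theorem of Rajaraman and Wasim~\cite{RW24} is a deterministic $O(\log n)$-competitive algorithm for equal capacities and constant $\eps$. Tracking $\eps$ through their proof gives $O(\eps^{-2}\log n)$. They also obtained the ratio $O(n\log n)$ for the fully dynamic problem, again with augmentation. Patt-Shamir, Ros\'en and Umboh~\cite{PRU} studied augmentation in the number of colors. We know of no earlier $o(n)$ upper bound for tight capacities.

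\subparagraph{Online Balanced Graph Partitioning.}
Avin et al.~\cite{ABLPS} gave an $O(n^2)$-competitive algorithm for online bisection and a deterministic lower bound of $\Omega(n)$. With constant augmentation, the ratio $O(n\log n)$ is achievable~\cite{RW22}. Without it, Bienkowski and Schmid~\cite{BS} obtained the randomized ratio $\tilde O(n^{23/12})$ and later $O(n^{7/4}\log^{1/4}n)$. Their work is the closest to ours in its approach. They offset a move by an integer combination of common component sizes, and they track a greatest common divisor that changes only a few times.

In the \emph{learning} variant, all requests are consistent with one balanced partition. For two clusters, Henzinger, Neumann and Schmid~\cite{HNS} gave the ratio $O(\eps^{-1}\log n)$; see~\cite{HNRS} for more clusters. Without augmentation the deterministic ratio is $\Theta(n)$~\cite{PPS}. Additive combinatorics has also recently given polylogarithmic recourse for memory reallocation~\cite{Jin}.

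\subsection{Our results}
\subparagraph{Online Recoloring.}
Our main result removes augmentation and allows unequal capacities.

\begin{theorem}\label{thm:main}
Capacitated online $2$-recoloring with arbitrary capacities has
\begin{enumerate}[(a)]
\item a randomized $O(\log^{10}W)$-competitive algorithm without augmentation, for integer weights;
\item a randomized $O(\log^{10}(n/\eps))$-competitive $(1+\eps)$-augmented algorithm, for arbitrary weights and every $\eps\in(0,1]$.
\end{enumerate}
\end{theorem}

For unit weights, part (a) gives $O(\log^{10}n)$, whereas deterministic algorithms have ratio $\Omega(n)$. One might hope to keep the ratio $O(\log n)$ of~\cite{RW24}, or to remove the dependence on $W$. Appendix~\ref{app:lb} shows that neither is possible.

\begin{theorem}\label{thm:lb}
Let $B_1=B_2=W/2$. Without augmentation, every randomized algorithm has ratio $\Omega(\log n\log\log n)$ for unit weights. For infinitely many $n$, it has ratio $\Omega(n)$ for integer weights with $W=2^{O(n)}$.
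\end{theorem}

Theorem~\ref{thm:main} uses the minimax theorem, and we claim no polynomial running time for it. A short adaptation of the methods of~\cite{HNS,RW24} gives an efficient deterministic algorithm.

\begin{theorem}\label{thm:det}
For arbitrary weights and capacities and every $\eps\in(0,1]$, there is a deterministic $(1+\eps)$-augmented $O(\eps^{-1}\log(1+\eps n))$-competitive algorithm. It uses a number of arithmetic operations polynomial in $n$ and $1/\eps$.
\end{theorem}

This saves a factor $1/\eps$ over~\cite{RW24} and gives an extension to unequal capacities, as anticipated there. By the lower bounds of~\cite{AMPT,RW24}, it is optimal for constant $\eps$ and for $\eps\le1/n$.

\subparagraph{Fully Dynamic Recoloring and Online Bisection.}
Our proof of Theorem~\ref{thm:main} handles affinity requests as well. It therefore gives the following.

\begin{theorem}\label{thm:dyn}
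Fully dynamic capacitated $2$-recoloring and online bisection both have randomized $O(n\log^{10}n)$-competitive algorithms without augmentation.
\end{theorem}

\subsection{Technical Overview}
\subparagraph{Advice.}
It suffices to find a cheap algorithm that succeeds with probability $\exp(-\mathrm{polylog})$, since multiplicative weights can then remove the failures. By minimax, we may also assume that the input comes from a known distribution. We can therefore use polylogarithmically many bits of advice, and we can sample from the conditional law of the optimal coloring $x^*$.

\subparagraph{Creating Slack.}
We sample two colorings and let each component follow one of them at random. The components on which the samples disagree act as items with random signs. Flipping some of these items can cancel a load error exactly. We record how many items are needed for each error in a subadditive \emph{price function}, which has a short description. The disagreeing components themselves always have small total price.

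\subparagraph{Measuring Progress.}
The algorithm keeps an estimate of the prices, which plays the role of the greatest common divisor in~\cite{BS}. Suppose that two samples are likely to have much higher prices than estimated. Then so are one sample and $x^*$, and the advice reports the higher prices. By the pigeonhole principle this happens only a few times. Otherwise the algorithm can repair all errors until merges have damaged a noticeable part of its supply of items. We charge this damage to an entropy potential.

\subsection{Open Problems}
We do not determine the exact randomized ratio. For unit weights it lies between $\Omega(\log n\log\log n)$ and $O(\log^{10}n)$, and we have not optimized the exponent. It is also open whether a polylogarithmic ratio is attainable in polynomial time without augmentation. For the two problems in Theorem~\ref{thm:dyn}, we know neither a near-linear deterministic ratio nor a sublinear randomized one.

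\section{Capacitated 2-Recoloring without Augmentation}

\subsection{Preliminaries}\label{sec:prelim}
We solve a more general problem. Let $\Gamma$ be a finite abelian group of order $M\ge2$. Each vertex has a \emph{size} $a(v)\in\Gamma$ in addition to its weight, and a set $\mathcal T\subseteq\Gamma$ of allowed loads is given. For a coloring $x$ and $S\subseteq V$, put
\[
L_S(x)=\sum_{v\in S:\ x(v)=1}a(v),\qquad L(x)=L_V(x).
\]
A request demands either that two vertices have different colors or that they have the same color. A coloring is \emph{feasible} if it satisfies all requests so far and its \emph{load} $L(x)$ lies in $\mathcal T$. The coloring $c_0$ is feasible at time $0$, and a feasible coloring exists at all times. Costs and $\OPT_\sigma$ are as before. Throughout, $\ell=\lceil\log_2(2nM)\rceil$, and $N$ is the power of two in $[n,2n)$. Note that $2^\ell>M$ and $1+\log_2N\le\ell$.

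\begin{theorem}\label{thm:group}
There is a randomized $O(\ell^{10})$-competitive algorithm that maintains a feasible coloring.
\end{theorem}

\subparagraph{Component Merges.}
A connected component $P$ of the request graph has exactly two colorings that satisfy its requests. \emph{Flipping} $P$ exchanges them. This changes the load by $\pm a_P$, for an element $a_P\in\Gamma$ that is defined up to sign. By the promise, a request inside a component is already satisfied. We discard such requests, so each request merges two components and $|\sigma|<n$.

\subparagraph{Price Functions.}
A \emph{price function} is a map $\varphi\colon\Gamma\to\mathbb Z_{\ge0}$ with $\varphi(0)=0$, $\varphi(-e)=\varphi(e)$ and $\varphi(e+e')\le\varphi(e)+\varphi(e')$. In particular $\varphi(a_P)$ is well defined.

Consider a list $D=(a_1,\dots,a_k)$ of elements of $\Gamma$, called \emph{items}. An \emph{arrangement} gives each item $i$ a sign $\xi_i\in\{\pm1\}$ and a \emph{slot} in $\{1,\dots,N\}$. A set $I$ of slots \emph{supplies} $e\in\Gamma$ if $e=\sum_{i\in J}\xi_ia_i$ for some set $J$ of items with slots in $I$. In a random arrangement, all signs and slots are uniform and independent.

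\begin{lemma}\label{lem:price}
To every list $D$ of at most $n$ items one can assign a price function $\varphi_D\le N$ with the following properties.
\begin{enumerate}[(i)]
\item $\varphi_D$ belongs to a family of $2^{O(\ell^3)}$ functions that depends only on $\Gamma$ and $N$.
\item $\sum_i\varphi_D(a_i)=O(N\ell^4)$.
\item With probability at least $1-1/(128M)$, a random arrangement is \emph{good}: for all $e\in\Gamma$, every interval $I$ of slots with $\varphi_D(e)\le|I|<N$ supplies $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(e,r)$ be the probability that $r$ fixed slots do not supply $e$. Then $f(-e,r)=f(e,r)$. Put $\delta=1/(128M^2N^3)$. Below, $r$ ranges over $1,2,4,\dots,N$.

Let $A_r=\{e:f(e,r)\le\delta\}$, and let $\Lambda_r$ be a maximal subset of $A_r$ whose subset sums are all distinct. We use two standard facts about such sets (see~\cite{TV}). First, $2^{|\Lambda_r|}\le M$, so $|\Lambda_r|\le\ell$. Second, every $e\in A_r$ is a combination of $\Lambda_r$ with coefficients in $\{-1,0,1\}$, because adding a new $e$ to $\Lambda_r$ creates two equal subset sums.

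Give each element of $\pm\Lambda_r$ the cost $r$. Define $\varphi_D(e)$ as the least total cost of writing $e$ as a sum of such elements, capped at $N$. If there is no such sum, the value is $N$. This is a price function. It is determined by the sets $\Lambda_r$, which proves~(i).

For (iii), suppose that $\varphi_D(e)\le|I|<N$. A cheapest expression for $e$ has fewer than $N$ terms. Give each term of cost $r$ its own $r$ slots of $I$. With probability at least $1-N\delta$, every term is supplied by its slots, and then $I$ supplies $e$. A union bound over at most $MN^2$ pairs $(e,I)$ proves~(iii).

For (ii), we first show that
\begin{equation}\label{eq:forced}
\sum_i f(a_i,r)\le N\ell/r.
\end{equation}
Condition on the set $S$ of items in the first $r$ slots. For $\xi\in\{\pm1\}^S$ put $Y(\xi)=\sum_{i\in S:\,\xi_i=1}a_i$. Call $i\in S$ \emph{forced} if every $\xi'$ with $Y(\xi')=Y(\xi)$ has $\xi'_i=\xi_i$. The value of $Y$ determines the forced items and their signs. With $H$ denoting entropy in bits, we get
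\[
|S|=H(Y)+H(\xi\mid Y)\le\ell+|S|-\E[\text{number of forced items}].
\]
So at most $\ell$ items are forced in expectation.

If $i\in S$ is not forced, the items on which a witness $\xi'$ differs from $\xi$ have signed sum zero. Hence the other items of $S$ supply $-\xi_ia_i$. Now drop the conditioning on $S$. Item $i$ lies in $S$ with probability $r/N$. Given its slot and sign, the other items of $S$ fail to supply $-\xi_ia_i$ with probability at least $f(a_i,r)$. Thus $i$ is forced with probability at least $(r/N)f(a_i,r)$, and \eqref{eq:forced} follows.

Let $r_i$ be the least $r$ with $f(a_i,r)\le1/2$, or $2N$ if there is none. By~\eqref{eq:forced}, at most $2N\ell/r$ items have $r_i>r$. Since $r_i=1+\sum_{r<r_i}r$, we obtain $\sum_ir_i\le n+2N\ell^2$.

Let $\kappa=O(\ell)$ be a power of two with $2^{-\kappa}\le\delta$. We claim that $\varphi_D(a_i)\le\ell\kappa r_i$, which implies~(ii). This is clear if $\kappa r_i>N$. Otherwise take $\kappa$ disjoint sets of $r_i$ slots. The indicators of the events ``item $j$ has slot $s$ and sign $\xi$'' describe independent balls thrown into $2N$ bins. They are therefore negatively associated~\cite{DR}. In particular, decreasing events that depend on disjoint sets of these indicators occur together with probability at most the product of their probabilities. Hence $f(a_i,\kappa r_i)\le2^{-\kappa}$. So $a_i\in A_{\kappa r_i}$, and $a_i$ is a sum of at most $\ell$ elements of cost $\kappa r_i$.
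\end{proof}

The next lemma says that prices cannot rise sharply many times.

\begin{lemma}\label{lem:updates}
Let $\pi_0(e)=1$ for $e\ne0$ and $\pi_0(0)=0$. For $j=1,\dots,U$ let $\pi_j=\pi_{j-1}+\varphi_j$, where $\varphi_j\le N$ is a price function and $\varphi_j(e_j)>2\ell\pi_{j-1}(e_j)$ for some $e_j$. Then $U\le\ell^2$.
\end{lemma}

\begin{proof}
We have $1\le\pi_{j-1}(e_j)<N$. If $U>\ell^2$, then there are $\ell$ indices $j$ whose values $\pi_{j-1}(e_j)$ lie in one range $[r,2r)$. As $2^\ell>M$, two distinct sets of these indices have the same sum of the $e_j$. Let $j$ be the least index in their symmetric difference. Then $e_j$ is a signed sum of fewer than $\ell$ elements $e_k$ with $k>j$, and each satisfies $\pi_j(e_k)\le\pi_{k-1}(e_k)<2r$. Therefore
$\varphi_j(e_j)\le\pi_j(e_j)<2\ell r\le2\ell\pi_{j-1}(e_j)$, a contradiction.
\end{proof}

\subsection{An Algorithm with Advice}\label{sec:advice}
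Fix $K>0$, and let $\Sigma_K$ be the finite set of request sequences with $\OPT_\sigma\le K$. For each of them fix an optimal final coloring $x^*=x^*(\sigma)$. In this subsection $\sigma$ is drawn from a known distribution on $\Sigma_K$. The algorithm receives messages from an oracle that knows $x^*$ and sees the algorithm's random choices so far. The \emph{history} consists of the requests, messages and random choices so far.

\subparagraph{Notation and Definitions.}
The algorithm maintains a price function $\pi$ and a \emph{mass} $m(v)$ for each vertex. We write $m(S)=\sum_{v\in S}m(v)$. Initially
\[
\pi=\pi_0,\qquad m(v)=1+N\min\{1,w(v)/K\}.
\]
It works in \emph{rounds}, during which $\pi$ and $m$ are fixed. The components at the start of a round are called its \emph{blocks}.

Let $x,x'$ be feasible at the start of a round. Let $D(x,x')$ be the set of blocks on which they differ. We view these blocks as a list of items with values $L_P(x')-L_P(x)$, and write $\varphi_{x,x'}$ for the price function given by Lemma~\ref{lem:price}. A \emph{random union} contains each block independently with probability $1/2$. The pair $(x,x')$ is
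\begin{itemize}
\item \emph{spanning} if $\varphi_{x,x'}(e)\le2\ell\pi(e)$ for all $e\in\Gamma$;
\item \emph{mixing} if $q(x,x')\coloneqq\Pr[L_S(x)=L_S(x')]\ge1/(64M)$, where $S$ is a random union.
\end{itemize}

\subparagraph{Algorithm \texttt{Sample-and-Repair}.}
A round has five steps.
\begin{enumerate}
\item Draw a random union $R$. The oracle announces $L_R(x^*)$. Let $\mu$ be the law of $x^*$ given the history, including this message.
\item Draw $x$ and $x'$ independently from $\mu$. Give each block $P$ an independent exponential \emph{clock} of rate $m(P)$.
\item The oracle announces whether $(x,x^*)$ is spanning. If it is not, the round is called an \emph{update}, and the oracle also announces $\varphi=\varphi_{x,x^*}$.
\item If $(x,x')$ is spanning and mixing, serve requests with \texttt{Run}$(x,x')$ until it stops.
\item If the round is an update, add $\varphi$ to $\pi$. Also add $\varphi(a_P)/|P|$ to $m(v)$, for every block $P$ of this round and every $v\in P$.
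\end{enumerate}
By Lemma~\ref{lem:updates} there are at most $\ell^2$ updates. Hence $m(V)\le m^*\coloneqq nN(\ell^2+2)$ at all times. Every component is a union of blocks of each earlier round. Subadditivity therefore gives, for every component $Q$,
\begin{equation}\label{eq:mass}
\pi(a_Q)\le m(Q).
\end{equation}
The choice of the initial masses also gives $w(Q)\le Km(Q)/N$ whenever $m(Q)<N$.

\subparagraph{Subroutine \texttt{Run}.}
Write $D=D(x,x')$. For a union $S$ of blocks, let $y_S$ agree with $x'$ on $S$ and with $x$ elsewhere. For $P\in D$, let $b(P)$ be the change in load caused by flipping $P$ in $y_S$. If $S$ is a random union, then the $b(P)$ are the items of $D$ with independent uniform signs. Moreover $L(y_S)=L(x)$ with probability at least $1/(64M)$. By Lemma~\ref{lem:price}(iii), we can thus choose $S$ and the slots so that $L(y_S)=L(x)$ and the arrangement is good. The subroutine moves to $y=y_S$, which is feasible.

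The \emph{leader} of a component is its block with the smallest clock. When a request merges two components, the \emph{loser} $Q$ is the one whose leader has the larger clock. The \emph{damage} of the request is $m(Q)$ if $y$ violates the request or one of the two leaders is in $D$. Otherwise the damage is $0$. Put
\[
\eta=N/(8\ell).
\]
If the total damage in this round, including the current request, exceeds $\eta$, then the subroutine stops. The request is left to be served by the next call of \texttt{Run}, and the blocks of the next round already reflect it. Otherwise the subroutine flips $Q$ if the request is violated, and merges the two components. It then repeats the following while $e\coloneqq L(x)-L(y)$ is nonzero.
\begin{quote}
\emph{Repair step.} Take the next $2\ell\pi(e)$ unused slots. Find a set $J\subseteq D$ of blocks in these slots with $\sum_{P\in J}b(P)=e$. Flip every component whose leader is in $J$.
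\end{quote}
The values $b(P)$ date from the start of the round, so a repair step may leave a new error. The next lemma shows that the process nevertheless ends.

\begin{lemma}\label{lem:run}
Every repair step is possible, and every repair loop ends in a feasible coloring. The coloring always stays within distance $5K$ of $c_0$, and each round costs at most $10K$.
\end{lemma}

\begin{proof}
For $P\in D$, let $\dam(P)$ be the total damage of the requests served so far in this round at which $P$ was one of the two leaders. Then $\sum_P\dam(P)\le2\eta$. Let $b'(P)$ be the change in load caused by flipping the component that $P$ currently leads, or $0$ if $P$ is no longer a leader. Initially $b'(P)=b(P)$.

While the slot of $P$ is unused, $b'(P)$ changes only at requests where $P$ is one of the two leaders. If $Q$ is the loser, the change is $\pm a_Q$, whether or not $P$ lies in $Q$. Such a request has damage $m(Q)$. By~\eqref{eq:mass}, as long as the slot of $P$ is unused,
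\[
\pi\bigl(b(P)-b'(P)\bigr)\le\dam(P).
\]

The first error $e$ of a repair loop is $\pm a_Q$, so $\pi(e)$ is at most the damage of the current request. A step that uses $J$ leaves the error $\sum_{P\in J}(b(P)-b'(P))$, whose price is at most $\sum_{P\in J}\dam(P)$. Different steps use disjoint sets $J$. Hence the sum of $\pi(e)$ over all steps so far, including one that is about to start, is at most $3\eta$.

These steps need at most $6\ell\eta<N$ slots, so the required interval is available. Its length is $2\ell\pi(e)\ge\varphi_{x,x'}(e)$, so it supplies $e$. Each step uses at least one slot, and therefore the loop ends. At that point $L(y)=L(x)\in\mathcal T$. All requests are satisfied, because repairs flip whole components.

Both $x$ and $x'$ are within distance $K$ of $c_0$. So $d(c_0,y_S)\le2K$, and the blocks of $D$ weigh at most $2K$ in total. Flipping losers costs at most $K\eta/N$. Each $P\in D$ is used in at most one repair step, at cost at most $w(P)+K\dam(P)/N$. After the initial move, the round thus pays at most $2K+3K\eta/N\le3K$. This gives the distance bound $5K$. The initial move then costs at most $7K$.
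\end{proof}

\subparagraph{Analysis.}
It remains to bound the number of rounds. We first show that Step~1 makes the samples likely to be mixing.

\begin{lemma}\label{lem:mix}
Given the history before a round, $(x,x')$ is mixing with probability at least $3/4$.
\end{lemma}

\begin{proof}
Let $\mu_0$ be the law of $x^*$ before Step~1, and let $\nu_R$ be the law of $L_R(x^*)$ under $\mu_0$. Call $s\in\Gamma$ \emph{rare} if $\nu_R(s)<1/(8M)$. The announced value is rare with probability at most $1/8$.

Fix $R$ and a pair $(z,z')$ in the support of $\mu_0$. This pair can be drawn only if $L_R(z)$ and $L_R(z')$ have a common value $s$. It is then drawn with probability $\mu_0(z)\mu_0(z')/\nu_R(s)$. Average over $R$. The probability that the announced value is not rare and $(z,z')$ is drawn is at most $8Mq(z,z')\mu_0(z)\mu_0(z')$. Summing over the pairs that are not mixing gives at most $1/8$.
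\end{proof}

Consider a round that starts at time $t_0$. Let $P_t(v)$ be the component of $v$ after request $t$. For $t_0\le t\le|\sigma|$ define
\[
\loss(v)=\ln\frac1{\Pr_{z\sim\mu}[z(v)=x^*(v)]},\qquad
G(t)=\sum_v m(v)\,\loss(v)\ln\frac{m(P_t(v))}{m(P_{t_0}(v))}.
\]
The round is \emph{productive} if \texttt{Run} stops at a request $t$ with $G(t)>\eta/16$. It is \emph{final} if \texttt{Run} serves all remaining requests.

\begin{lemma}\label{lem:damage}
Given the history before a round, the probability that it calls \texttt{Run} but is neither productive nor final is at most $1/4$.
\end{lemma}

\begin{proof}
Condition on the history through Step~1 and on $\sigma$. This fixes $G$, and it does not affect the law of $x$, $x'$ and the clocks. Let $F$ be the set of vertices on which $x$ or $x'$ differs from $x^*$. It is a union of blocks that includes all blocks of $D(x,x')$.

A leader outside $F$ starts with its colors in $x^*$, and it is never flipped while it remains a leader. Its whole component is therefore colored as in $x^*$. So a request with both leaders outside $F$ has damage $0$. Let $X(t)$ be the total mass of the losers at those requests in $(t_0,t]$ that have a leader in $F$. This quantity is defined whether or not \texttt{Run} reaches time $t$, and it bounds the damage up to time $t$.

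Fix $x,x'$ and consider a merge of components $P$ and $Q$. The leader of $P$ lies in $F$ with probability $m(F\cap P)/m(P)$, and likewise for $Q$. For independent exponential variables, the minimum is independent of the index that attains it. Hence which component loses is independent of the identities of the two leaders. The loser has expected mass $2m(P)m(Q)/m(P\cup Q)$. The expected contribution of this merge to $X$ is thus at most
\begin{multline*}
2m(F\cap P)\frac{m(Q)}{m(P\cup Q)}+2m(F\cap Q)\frac{m(P)}{m(P\cup Q)}\\
\le2m(F\cap P)\ln\frac{m(P\cup Q)}{m(P)}+2m(F\cap Q)\ln\frac{m(P\cup Q)}{m(Q)},
\end{multline*}
where we used $1-p\le\ln(1/p)$. The logarithms telescope for each vertex. The same inequality gives $\Pr[v\in F]\le2\loss(v)$. Therefore $\E[X(t)]\le4G(t)$.

Let $\tau$ be the last time with $G(\tau)\le\eta/16$. It exists since $G(t_0)=0$. By Markov's inequality, $X(\tau)\le\eta$ with probability at least $3/4$. In that case \texttt{Run}, if called, does not stop at or before $\tau$, so the round is productive or final.
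\end{proof}

\begin{lemma}\label{lem:potential}
The expected number of productive rounds is $O(\ell^9)$.
\end{lemma}

\begin{proof}
In round $i$, put $g(v)=\ln(m^*/m(P_{t_0}(v)))$, so that $0\le g(v)\le\ln m^*=O(\ell)$. Define
\[
\Phi_i=\sum_v m(v)\,g(v)\,\loss(v),
\]
and let $\Phi_i=0$ if round $i$ does not occur. We use Gibbs' inequality in the following form. Condition on the history through Step~1 of a round. If $p$ is any distribution on $\{1,2\}$ determined by that history, then
\begin{equation}\label{eq:gibbs}
\E[\loss(v)]\le\E\bigl[\ln\bigl(1/p(x^*(v))\bigr)\bigr].
\end{equation}

Suppose that round $i+1$ occurs, and condition on the history through its Step~1. Write $m+m'$, $g^+$ and $\loss^+$ for its quantities, and $m$, $g$, $\loss$ for those of round $i$. The history determines $m$, $m'$ and $g^+$. If round $i$ ended at time $t$, then $g^+(v)\le\ln(m^*/m(P_t(v)))$. Apply~\eqref{eq:gibbs} with the marginals of the law $\mu$ of round $i$. This gives
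\[
\E\Bigl[\sum_v m(v)g^+(v)\loss^+(v)\Bigr]\le\E\Bigl[\sum_v m(v)g^+(v)\loss(v)\Bigr]\le\E[\Phi_i-G(t)].
\]

The added mass $m'$ is zero unless round $i$ was an update. In that case let $x$ be its first sample. By Lemma~\ref{lem:price}(ii), the vertices with $x^*(v)\ne x(v)$ have total added mass $O(N\ell^4)$. Also $m'(V)\le nN$. Apply~\eqref{eq:gibbs} with $p(x(v))=1-1/(2n)$. Since $\ln(1/p(x(v)))\le1/n$, we get
\[
\E\Bigl[\sum_v m'(v)g^+(v)\loss^+(v)\Bigr]\le\ln m^*\cdot\Bigl(O(N\ell^4)\ln(2n)+\frac{m'(V)}n\Bigr)=O(N\ell^6).
\]
The same calculation with $c_0$ in place of $x$ gives $\E[\Phi_1]=O(N\ell^2)$. Indeed, the total initial mass is at most $2nN$, and at most $2N$ of it lies on vertices with $x^*(v)\ne c_0(v)$.

Both $G$ and $\Phi_i$ are nonnegative, and a productive round is always followed by another round. Removing the conditioning therefore yields
\[
\E[\Phi_{i+1}]\le\E[\Phi_i]-\frac\eta{16}\Pr[i\text{ is productive}]+O(N\ell^6)\Pr[i\text{ is an update}].
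\]
Sum over $i$. There are at most $\ell^2$ updates, so the expected number of productive rounds is $O(N\ell^8/\eta)=O(\ell^9)$.
\end{proof}

\begin{lemma}\label{lem:rounds}
The expected number of rounds is $O(\ell^9)$.
\end{lemma}

\begin{proof}
Given the history through Step~1, the pairs $(x,x')$ and $(x,x^*)$ both have law $\mu\times\mu$. So $(x,x')$ fails to be spanning with exactly the probability that the round is an update. By Lemmas~\ref{lem:mix} and~\ref{lem:damage},
\[
\tfrac12\Pr[\text{round $i$ occurs}]\le\Pr[i\text{ is an update}]+\Pr[i\text{ is productive}]+\Pr[i\text{ is final}].
\]
Summed over $i$, the right side is at most $\ell^2+O(\ell^9)+1$.
\end{proof}

\subsection{A Polylogarithmic-Competitive Algorithm for Online Recoloring}\label{sec:main}
We now remove the oracle and the input distribution. A \emph{strategy} is a deterministic online algorithm on $\Sigma_K$ that is allowed to quit. Until it quits, its coloring after each request must be feasible and within distance $5K$ of $c_0$. There are finitely many strategies.

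\begin{lemma}\label{lem:minimax}
There are $Z=O(\ell^9)$, $\beta=O(\ell^{10})$ and a distribution $\rho$ on strategies with the following property. For every $\sigma\in\Sigma_K$, with probability at least $2^{-\beta-1}$, a strategy drawn from $\rho$ serves all of $\sigma$ at cost at most $10KZ$.
\end{lemma}

\begin{proof}
Let $Z$ be twice the bound in Lemma~\ref{lem:rounds}, and fix any distribution on $\Sigma_K$. With probability at least $1/2$, \texttt{Sample-and-Repair} finishes within $Z$ rounds. It then pays at most $10KZ$. By Lemma~\ref{lem:price}(i), it reads at most $\beta=O(Z\ell+\ell^2\cdot\ell^3)$ bits from the oracle.

Replace the oracle by a tape of $\beta$ uniform random bits. Quit if the tape runs out, if more than $Z$ rounds are needed, if an instruction is undefined, or if a requirement on strategies would be violated. For each input and each outcome of the other random choices that finishes within $Z$ rounds, the tape matches the oracle with probability at least $2^{-\beta}$. Fixing all random choices, we obtain a strategy that succeeds with probability at least $2^{-\beta-1}$ over the input. This holds for every input distribution, so the minimax theorem for finite zero-sum games gives $\rho$.
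\end{proof}

The next proof uses multiplicative weights with lazy resampling, as in~\cite{BB,GVW}.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
First suppose that $K\ge\OPT_\sigma$ is known. For a strategy $A$, let $\psi_t(A)=0$ if $A$ has quit by time $t$. Otherwise let $\psi_t(A)=\rho(A)e^{-C/K}$, where $C$ is its cost so far. Put $\Psi_t=\sum_A\psi_t(A)$. Then $\Psi_0=1$, and Lemma~\ref{lem:minimax} gives $\Psi_{|\sigma|}\ge2^{-\beta-1}e^{-10Z}$.

Start by following a strategy $A$ drawn from $\rho$. At request $t$, keep $A$ with probability $\psi_t(A)/\psi_{t-1}(A)$. Otherwise draw a new strategy from $\psi_t/\Psi_t$. By induction, the current strategy has law $\psi_t/\Psi_t$, and we redraw at time $t$ with probability $1-\Psi_t/\Psi_{t-1}$.

Any two of the colorings involved are within distance $10K$, so a redraw costs at most $10K$. If the current strategy pays $c\le10K$ at this request, it is dropped with probability $1-e^{-c/K}\ge c/(11K)$. The expected cost of request $t$ is therefore at most
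\[
21K(1-\Psi_t/\Psi_{t-1})\le21K\ln(\Psi_{t-1}/\Psi_t).
\]
The total is $O(K(\beta+Z))=O(K\ell^{10})$.

In general, start with $K=0$ and stay at $c_0$. Whenever the optimum of the current prefix exceeds $K$, set $K$ to twice that optimum. Simulate a fresh copy of the above algorithm on the prefix, move to its coloring at cost $O(K)$, and follow it. The values of $K$ depend only on $\sigma$, at least double each time, and never exceed $2\OPT_\sigma$. The expected total cost is thus $O(\ell^{10}\OPT_\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), apply Theorem~\ref{thm:group} with $\Gamma=\mathbb Z_{W+1}$, $a=w$, and $\mathcal T$ the set of $s\in\{0,\dots,W\}$ with $s\le B_1$ and $W-s\le B_2$. Since $n\le W$, we have $\ell=O(\log W)$.

For (b), put $\lambda=\eps W/4$ and $a(v)=\lfloor nw(v)/\lambda\rfloor$. Call a coloring \emph{nearly valid} if the sizes in each color $i$ sum to at most $nB_i/\lambda$. Every coloring that respects the capacities is nearly valid. A nearly valid coloring exceeds each capacity by at most $\lambda$. The total size is at most $4n/\eps$, so near validity is a condition on the load in $\mathbb Z_M$ for $M=\lfloor4n/\eps\rfloor+1$. Relaxing the capacities does not increase the optimum, and Theorem~\ref{thm:group} applies with $\ell=O(\log(n/\eps))$.
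\end{proof}

\subsection{A Near-Linear Ratio for Fully Dynamic Recoloring and Bisection}
We use the standard partition into phases~\cite{ABLPS,BS,RW24}.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Read each request as ``different colors'' for recoloring and as ``same color'' for bisection. Split $\sigma$ greedily into maximal phases whose requests can all be satisfied by one balanced coloring. In each phase, run a fresh copy of the algorithm of Theorem~\ref{thm:group} from the current coloring, with $\Gamma=\mathbb Z_{n+1}$, unit sizes and $\mathcal T=\{n/2\}$.

The optimum of a phase is at most $n$, so its expected recoloring cost is $O(n\log^{10}n)$. In bisection, only the fewer than $n$ merging requests of a phase can incur a service cost. No fixed balanced coloring satisfies a whole phase together with the next request. So the offline algorithm pays at least $1$ on each such stretch, and at least $(p-1)/2$ over $p$ phases.
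\end{proof}

\section{A Deterministic Algorithm with Augmentation}
The algorithm combines majority voting with rebalancing toward $c_0$, following Henzinger, Neumann and Schmid~\cite{HNS}. As in~\cite{RW24}, we handle weights by charging only the vertices that are not too light for their component. We keep $\lambda=\eps W/4$ and the nearly valid colorings from the proof of Theorem~\ref{thm:main}(b).

\subparagraph{The Algorithm.}
The \emph{rank} of a component $P$ is $\lfloor\log_2w(P)\rfloor$. Let the current request merge $P$ and $Q$, where $w(Q)\le w(P)$.
\begin{itemize}
\item \emph{Stage 1.} If $P\cup Q$ has the rank of $P$, flip $Q$ if necessary. Otherwise give $P\cup Q$ whichever of its two proper colorings is closer to $c_0$. If the distance from $c_0$ would exceed $\lambda$, rebalance instead and enter Stage~2.
\item \emph{Stage 2.} Flip $Q$ if necessary. If the weight flipped since the last rebalancing would exceed $\lambda$, rebalance instead.
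\end{itemize}
To \emph{rebalance} is to move to the proper, nearly valid coloring closest to $c_0$. A dynamic program over the components and the $O(n/\eps)$ possible loads finds this coloring. Its distance from $c_0$ is at most $\OPT_\sigma$. No capacity is ever exceeded by more than $2\lambda=\eps W/2$.

\begin{lemma}\label{lem:stage1}
The merge rule of Stage~1 stays within distance $4\OPT_\sigma$ of $c_0$ and costs $O(\OPT_\sigma\log n)$.
\end{lemma}

\begin{proof}
Let $x^*$ be optimal and $X=\{v:x^*(v)\ne c_0(v)\}$. Call a component \emph{wrong} if it is not colored as in $x^*$. A wrong component $P$ of rank $r$ has $w(X\cap P)\ge2^{r-1}\ge w(P)/4$. This holds for singletons and immediately after the rank rises. It persists while the rank is unchanged, because the heavier part keeps its colors. The distance bound follows.

For a wrong $P$, let $X_P$ consist of the vertices of $X\cap P$ with weight at least $w(P)/(8n)$. Then $w(X_P)\ge w(P)/8$.

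If a merge raises the rank, its cost is at most the total weight of the wrong components among $P$, $Q$ and $P\cup Q$. For each such component $R$, charge $8w(v)$ to every $v\in X_R$. If the rank is unchanged and $Q$ is flipped, then exactly one of $P,Q$ is wrong. If it is $Q$, charge $8w(v)$ to every $v\in X_Q$. In all these cases the rank of the component of $v$ rises. If instead $P$ is wrong, charge $8w(v)w(Q)/w(P)$ to every $v\in X_P$. Charges of this last kind total at most $8w(v)$ per rank.

A vertex $v\in X$ is charged only when its component before the merge has weight in $[w(v),8nw(v)]$. This range meets $O(\log n)$ ranks, and $v$ pays $O(w(v))$ for each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Stage~1 is within the claimed bound, since $\log(1+n)\le\eps^{-1}\log(1+\eps n)$ by concavity. If Stage~2 starts, then $\OPT_\sigma>\lambda/4$ by Lemma~\ref{lem:stage1}. Each rebalancing, with the flips that follow it, then costs at most $2\OPT_\sigma+2\lambda=O(\OPT_\sigma)$.

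The number of rebalancings is at most $1+\sum\min\{1,w(Q)/\lambda\}$, where the sum is over all merges. Merges with $w(Q)\le W/n$ contribute at most $W/\lambda$. There are at most $W/\lambda$ merges with $w(Q)\ge\lambda$, since both parts then weigh at least $\lambda$. In the remaining merges, each vertex lies in $Q$ only $O(\log(2+\eps n))$ times, because the weight of its component doubles each time. So there are $O(\eps^{-1}\log(2+\eps n))$ rebalancings. There are also fewer than $n$. The smaller of these bounds is $O(\eps^{-1}\log(1+\eps n))$.
\end{proof}

\appendix
\section{Lower bounds}\label{app:lb}
We start from the random pairing of components that gives the $\Omega(\log n)$ bound in~\cite{AMPT,RW24}. We give the components random imbalances, so that restoring exact balance requires flipping many of them.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Yao's principle, it suffices to bound the expected cost of a deterministic algorithm on a random input.

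\subparagraph{Unit Weights.}
Let $n$ be large and even, let $c_0$ be balanced, and put $h=\lfloor\frac14\log_2n\rfloor$. A \emph{gadget} of size $2s$ and value $a<s$ is a tree whose two sides have $s+a$ and $s-a$ vertices. The first requests build two kinds of gadgets.
\begin{itemize}
\item There are $2^h$ \emph{data} gadgets, each of size $2\lfloor n/2^{h+2}\rfloor$. Their values are independent and uniform in $\{2,4,6,\dots,2^{h+1}\}$.
\item The remaining vertices form $2h+2$ \emph{checksum} gadgets, each of size $\Theta(n/h)$. Their values are $1,1,2,4,\dots,2^{2h}$.
\end{itemize}
A proper coloring gives each value a sign, and it is balanced exactly when the signed values sum to zero. The signed sums of the checksum values include all even integers in $[-2^{2h+1},2^{2h+1}]$. So every proper coloring of the data gadgets extends to a balanced coloring.

The remaining requests come in levels $i=h,h-1,\dots,\lceil2\log_2h\rceil$. At the start of level $i$, the data gadgets form $2^i$ components of size $\Theta(n/2^i)$. Pair them in a fixed way, and fix one gadget in each. For each pair, join the larger side of one fixed gadget to a side of the other chosen by a fair coin. The input is valid and has $\OPT_\sigma\le n$. Each of these requests is violated on arrival with probability $1/2$, independently of the past.

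The value of a component at the start of level $i$ is a signed sum of the values of its gadgets, with signs determined by earlier coins. So a fixed nonempty signed sum of these component values vanishes with probability at most $2^{-h}$. Put $k=\lfloor h/(2i+4)\rfloor$. There are at most $(2^{i+1}+1)^k\le2^{h/2}$ such sums with at most $k$ terms. With probability at least $1/2$ none of them vanishes. This event is independent of the coins of level $i$.

On this event, each violated request of level $i$ forces the algorithm to flip a checksum gadget or more than $k$ of these components. Since $2^i\ge h^2$, either choice costs $\Omega(hn/(i2^i))$. The level has $2^{i-1}$ requests, so its expected cost is $\Omega(hn/i)$. Summing over the levels gives $\Omega(nh\log h)=\Omega(n\log n\log\log n)$.

\subparagraph{Integer Weights.}
Let $h$ be large and even, and put $s=2^{2h+2}$. A gadget is now a single edge whose endpoints weigh $s+a$ and $s-a$. Use $h$ data gadgets and $2h+2$ checksum gadgets, with values as above, and let $c_0$ be any balanced proper coloring of them. Then $n=6h+4$ and $W=ns=2^{O(n)}$.

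For a small constant $c>0$, there are at most $2^{h/2}$ signed sums of at most $ch$ of the $3h+2$ values. Each such sum that involves a data value vanishes with probability at most $2^{-h}$. So with probability at least $1/2$, none of these vanishes. Now pair the data gadgets once, using fair coins as before. On this event each violated request costs at least $2s\cdot ch$, and $h/4$ requests are violated in expectation. The expected cost is $\Omega(h^2s)=\Omega(nW)$, while $\OPT_\sigma\le W$.
\end{proof}

\end{document}
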